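# Invariance of minus tangle Floer homology and of its unblocked deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minus version $CT^-$ of Petkova and Vértesi's tangle Floer homology is an invariant of oriented tangles. We deduce this from the invariance of a curved deformation in which rectangles may cover both $O$- and $X$-markings. The deformation satisfies a gluing theorem and recovers the knot Floer complex over $\mathbb F_2[U,V]/(UV)$. The invariance proof is combinatorial.

## 1. Introduction

### Previous results

Petkova and Vértesi [PV] assign a type $DA$ bimodule $CT^-(\mathbb T)$ to a decomposition $\mathbb T$ of an oriented tangle. Its differential counts rectangles that may cover $O$-markings, recorded by variables $U_i$, but may not cover $X$-markings. Their main theorem says that *after all $U_i$ are set to zero*, the bimodule is a tangle invariant up to homotopy equivalence and stabilization. The proof uses holomorphic curves.

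For $CT^-$ itself they proved invariance under Reidemeister II and III moves [PV, §5.3], and they identified the complex of a closed link [PV, Theorem 6.1]. They left invariance for tangles open, and it is recorded as unproved in [PV2] and [PW]. Homan's thesis [H], which I cite from memory, adapts grid commutation and stabilization to this setting and treats all but one of the required tangle moves. Petkova and Vértesi also remark that it is hard to define invariants that count both kinds of markings [PV, §1.2].

There are other tangle theories. Alishahi and Eftekhary [AE] define minus-type chain complexes for tangles. Zibrowius [Zi] defines curved invariants of four-ended tangles. Ozsváth and Szabó [OS] compute the $UV=0$ knot Floer complex from bimodules over different algebras. These works do not establish the invariance of $CT^-$.

### New results

Tangles lie in $[0,1]\times\mathbb R^2$. Equivalently, they lie in $[0,1]\times S^2$ and avoid a fixed framed arc, as in [PV]. Isotopies fix the boundary.

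In Section 3 we define a bigraded curved $DA$ bimodule $CT_V(\mathbb T)$, in which each $X$-marking has weight $V$. Setting $V=0$ gives $CT^-(\mathbb T)$.

**Theorem 1.** If $\mathbb T$ and $\mathbb T'$ represent isotopic oriented tangles, there is a bigraded type $DA$ homotopy equivalence
$$CT_V(\mathbb T)\simeq CT_V(\mathbb T').$$
It is linear over $V$, the boundary variables, and one $U$-variable for each closed component. In particular,
$$CT^-(\mathbb T)\simeq CT^-(\mathbb T'),$$
with no stabilization factor and no grading shift. The same holds for the type $DD$ bimodules, and for the type $A$ and type $D$ modules of tangles in a ball.

**Theorem 2.**

1. $CT_V(\mathbb T_1\mathbb T_2)\cong CT_V(\mathbb T_1)\boxtimes CT_V(\mathbb T_2)$.
2. The bimodule $CT^-$ of a trivial tangle is homotopy equivalent to the identity $DA$ bimodule.
3. Let $\mathbb G$ be a grid diagram of a link $L$. Let $GC(\mathbb G)$ be the complex over $\mathbb F_2[V,U_1,\dots,U_n]$ that counts all empty rectangles. Up to an overall grading shift, the complex assigned to $L$ is homotopy equivalent to the cone of $U_1V\colon GC(\mathbb G)\to GC(\mathbb G)$.

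For a knot, $GC(\mathbb G)$ is homotopy equivalent to the knot Floer complex over $\mathbb F_2[U,V]$, where $U=U_1$ [MOS]. Setting $UV=0$ in part 3 therefore gives two copies of the $UV=0$ knot Floer complex. We do not claim to recover the full complex over $\mathbb F_2[U,V]$.

We give every marking its own variable and work with curved complexes, as in [Ze]. Lemma 2.2 is a grid version of the quasi-stabilization formula of [MO, Ze]. Section 5.1 obtains the pentagon maps of [MOST] by a formal division. Section 6 uses ideas from Koszul duality for strand algebras [LOT3] and from Knörrer periodicity [K].

### Conventions

All rings have characteristic $2$. A module has *potential* $W$ if $\partial^2=W$. For a map $f$ between modules with potentials $W$ and $W'$, put $Df=\partial f+f\partial$. Then $D^2f=(W+W')f$. We call $f$ *closed* if $Df=0$.

Let $K(y,z)$ be the free module with basis $1,\theta$ and differential $\partial\theta=y\cdot1$, $\partial 1=z\theta$. Its potential is $yz$.

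We will use the standard fact that a closed surjection with contractible kernel is a homotopy equivalence if it splits on the underlying (bi)modules.

## 2. Weighted grids

A *weighted grid* $G$ is a torus cut into squares by $n$ horizontal and $n$ vertical circles, with an element of a commutative ring in each square. A *state* is a set of intersection points, one on each circle.

A rectangle from $x$ to $y$ has its southwest (SW) and northeast (NE) corners in $x$ and its other two corners in $y$, and the two states agree elsewhere. It is *empty* if its interior misses $x$. Its weight $w(r)$ is the product of the weights it covers. Let $C(G)$ be free on the states, with
$$\partial x=\sum_y\ \sum_{r\colon x\to y\text{ empty}}w(r)\,y .$$
These rules are preserved by rotation through $180^\circ$ and by reflection in the SW–NE diagonal.

**Lemma 2.1.**

(a) The potential of $C(G)$ is the sum, over all rows and columns, of the product of the weights in that row or column.

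(b) Let $H_\sigma$ count the empty rectangles that cover a square $\sigma$, omitting the weight of $\sigma$. Then $DH_\sigma$ is the product of the other weights in the row of $\sigma$, plus the product of the other weights in its column.

*Proof.* As in [MOST, §2], the terms of $\partial^2x$ that end at a state other than $x$ cancel in pairs with equal domains. The remaining terms are the rows and columns, each occurring once. This proves (a). For (b), treat the weight of $\sigma$ as a variable and differentiate (a). ∎

Now suppose that a weighted grid $G'$ has a column, with left side $\beta_1$ and right side $\beta_2$, of the following kind. Its weights just below and just above some horizontal circle $\alpha$ are $a$ and $b$, and all its other weights are $1$. Let $p$ and $q$ be the products of the other weights in the rows of $a$ and $b$.

Form $G$ by collapsing this column to a circle $\beta$, erasing $\alpha$, and multiplying the weights of merged squares. A state $x$ of $G$ gives two states $x^1,x^2$ of $G'$. The state $x^i$ contains $\alpha\cap\beta_i$, and the point of $x$ on $\beta$ is placed on the other side of the column.

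**Lemma 2.2.** There is a quotient map, which is a homotopy equivalence, from $C(G')$ to the module with basis $\{x^1,x^2\}$ and differential
$$\partial x^1=(\partial x)^1+(b+p)x^2,\qquad \partial x^2=(\partial x)^2+(a+q)x^1 .$$
Thus $C(G')\simeq C(G)\otimes K(a+q,b+p)$.

*Proof.* Measure heights in $[0,1]$, with $\alpha$ at both $0$ and $1$. Write $[k\nearrow l]$ for the interval that runs up from height $k$, through $\alpha$, to height $l$.

Call the states $x^i$ *special*. Any other state is *rising* if its point on $\beta_1$ is lower than its point on $\beta_2$, and *falling* otherwise. Its point on $\alpha$ lies on a third vertical circle $\gamma$.

*Cancellation.* Let $u$ be rising, with heights $l<h$ on $\beta_1,\beta_2$. An empty rectangle that moves just one of these two points cannot contain the other. The rectangle $[\beta_2,\beta_1]\times[h\nearrow l]$ is not empty, because it contains the point on $\alpha$. So the empty rectangles from $u$ to falling states are:

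* the *thin* rectangle $[\beta_1,\beta_2]\times[l,h]$, of weight $1$;
* *left steps* $[\lambda,\beta_1]\times[k\nearrow l]$, with $k>h$ and $\lambda$ between $\gamma$ and $\beta_1$;
* *right steps* $[\beta_2,\rho]\times[h\nearrow k]$, with $k<l$ and $\rho$ between $\beta_2$ and $\gamma$.

The only possible empty rectangles from $u$ to special states are the *exits*
$$E_1=[\gamma,\beta_1]\times[0,l],\qquad E_2=[\beta_2,\gamma]\times[h,1].$$

After a step, follow a thin rectangle backwards. This gives a rising state, with heights $(h,k)$ after a left step and $(k,l)$ after a right step. If we read heights from left to right, starting after $\gamma$, the number of inversions has strictly decreased. Hence the component of $\partial$ from rising to falling states is unitriangular, and so invertible.

Let $\mathcal U$ be the span of the rising states and $\mathcal S$ the span of the special states. Then $C(G')=\mathcal S\oplus\mathcal U\oplus\partial\mathcal U$. The submodule $\mathcal U\oplus\partial\mathcal U$ is preserved by $\partial$ and is contracted by $u+\partial u'\mapsto u'$. We take the quotient by it.

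The quotient differential counts rectangles between special states, together with certain paths. A path consists of a rectangle to a falling state, then any number of steps, then an exit. A thin rectangle is followed backwards at each falling state.

*Enumeration of paths.* Start at $x^1$, whose point on $\beta_2$ has height $m$. A rectangle to a falling state must have the form $L_1=[\gamma,\beta_1]\times[k_1,1]$ with $k_1>m$. Regard it as a left step, with $\lambda_1=\gamma$ and $h_0=0$.

Two left steps cannot be consecutive. The first leaves a point $(\lambda,l)$ and heights $(h,k)$. The second would be $[\lambda',\beta_1]\times[k'\nearrow h]$ with $k'>k$, so $\lambda'\ne\lambda$. If it is narrower than the first, its SW corner lay inside the first. If it is wider, it contains $(\lambda,l)$. In the same way, two right steps cannot be consecutive.

So the steps are $L_1,R_1,L_2,R_2,\dots$, where
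$$L_i=[\lambda_i,\beta_1]\times[k_i\nearrow h_{i-1}],\qquad R_i=[\beta_2,\rho_i]\times[k_i\nearrow h_i].$$
The step $L_i$ leaves the point $(\lambda_i,h_{i-1})$ and heights $(m,k_i)$. The step $R_i$ leaves the point $(\rho_i,k_i)$ and heights $(h_i,m)$.

Suppose $h_{i-1}<h_i$. Then $L_{i+1}$ must be narrower than $L_i$ in order to avoid $(\lambda_i,h_{i-1})$. Since $L_i$ was empty, $k_{i+1}<k_i$. Similarly, $k_{i+1}<k_i$ implies $h_i<h_{i+1}$. By induction,
$$0<h_1<h_2<\cdots<m<\cdots<k_2<k_1 .$$
For $i\ge2$, the point $(\lambda_i,h_{i-1})$ therefore blocks $E_1$ after $L_i$ and after $R_i$. For $i\ge1$, the point $(\rho_i,k_i)$ blocks $E_2$ after $R_i$ and after $L_{i+1}$. Only the paths $L_1E_1$, $L_1R_1E_1$ and $L_1E_2$ remain.

*The differential.* The paths $L_1E_1$ correspond to the empty rectangles of $G$ that cross $\alpha$ and have right side on $\beta$. The paths $L_1R_1E_1$ correspond to those with $\alpha\cap\beta$ in their interior. All other empty rectangles from $x$ correspond to empty rectangles from $x^1$ that fix $\alpha\cap\beta_1$. These bijections preserve weights, and together they give $(\partial x)^1$.

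The rectangle $[\beta_1,\beta_2]\times[0,m]$ gives $bx^2$. If $m$ is the height of the circle just below $\alpha$, then $[\beta_2,\beta_1]\times[m,1]$ is empty and gives $px^2$, and there are no paths. Otherwise this rectangle is not empty, and there is exactly one path $L_1E_2$: emptiness forces $k_1$ to be the height of the circle just below $\alpha$. This path gives $px^2$.

The formula for $x^2$ follows by rotating through $180^\circ$. ∎

## 3. The bimodule of a diagram

### 3.1. Diagrams

A *diagram* $\mathbb T$ has *levels* $0,\dots,N$, where $N\geq2$ is even. Level $j$ is a finite, possibly empty, set of vertices on $\{j\}\times\mathbb R$, of which only the order matters. *Slab* $j$ is a set of straight edges between levels $j-1$ and $j$. Double edges are allowed. Vertices at levels $0$ and $N$ have degree one, and all others have degree two.

Even slabs are *positive*: the edge of larger slope passes over. Odd slabs are *negative*: the edge of smaller slope passes over. Equivalently, place level $j$ on the line $\{(j,t,(-1)^jt)\}\subset\mathbb R^3$ and join the vertices by segments. Distinct segments between two consecutive lines have disjoint interiors. A double edge represents a thin unknot.

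Orient the tangle. An edge is an *$O$-edge* if it runs from an odd level to an even level, and an *$X$-edge* otherwise. Positive and negative slabs are the shadows and mirror-shadows of [PV].

Write $I$ for an identity slab, whose edges are horizontal. We always attach an extra positive identity slab, numbered $0$, between a new level $-1$ and level $0$. Levels $0,\dots,N-1$ are *inner*.

The *slots* of a level with $n$ vertices are its $n+1$ complementary intervals, numbered $0,\dots,n$. A *state* $x=(x_0,\dots,x_N)$ consists of partial bijections $x_j$ from the slots of level $j-1$ to those of level $j$, such that each inner slot is used exactly once. We draw $x_j$ as a set of straight *strands*.

### 3.2. The differential

Let $R(\mathbb T)$ be the polynomial ring over $\mathbb F_2$ with one variable $w_e$ for each edge, including the edges of slab $0$.

On a torus, draw a horizontal band for each even level and a vertical band for each odd level, with parallel bands disjoint. A band consists of one circle for each slot and one intervening row or column for each vertex. Slots increase upward or rightward at levels $j\equiv0,1\pmod 4$, and in the opposite direction at the other levels.

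Bands $j-1$ and $j$ meet in the *block* of slab $j$. Strands become intersection points in this block, and edges become marked squares. Two strands or edges cross exactly when they are in SW–NE position in a positive block, or in NW–SE position in a negative block.

Assign weights as follows.

* The square of an edge $e$ has weight $w_e$. For a double edge, multiply the two weights.
* Squares outside all inner bands have weight $0$.
* All other squares have weight $1$.

Let $C(\mathbb T)$ be free over $R(\mathbb T)$ on the states, with $\partial$ counting weighted empty rectangles.

A rectangle of nonzero weight lies in a single inner band. It therefore preserves the number of points in each intersection of two bands. Fix the slots used at levels $-1$ and $N$, and delete the unused circles, multiplying the weights of merged squares. The corresponding part of $C(\mathbb T)$ is then a direct summand of a weighted grid complex. By Lemma 2.1, its potential is
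$$W(\mathbb T)=\sum_{v\text{ at an inner level}}\ \prod_{e\ni v}w_e .$$

### 3.3. Algebra actions

For a partial bijection $f$ in a positive slab, let $\operatorname{cr}(f,e)$ be the number of its strands that cross the edge $e$. Put
$$\Lambda(f)=\prod_e w_e^{\operatorname{cr}(f,e)/2},\qquad df=\sum_{f'}\frac{\Lambda(f)}{\Lambda(f')}f' .$$
The sum is over the resolutions $f'$ of one crossing that lower the number of inversions by exactly one.

A partial bijection $g$ of the slots at the right end of the slab acts by
$$f\cdot g=\frac{\Lambda(f)\Lambda(g)}{\Lambda(g\circ f)}\,g\circ f$$
if the endpoints match and the inversion numbers add, and by zero otherwise. Here $\Lambda(g)$ is computed by prolonging the edges horizontally. The action at the left end is defined in the same way. Thus a double crossing of two strands gives $0$, and a double crossing of a strand with an edge $e$ gives $w_e$.

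These are the usual operations on strand diagrams [LOT1, §3.1], written in a rescaled basis. So they are associative and satisfy the Leibniz rule.

An identity slab with weights $u_v$ gives an algebra $\mathcal A(u)$. The algebra acting at an end of a general positive slab is $\mathcal A(u)$, where $u_v$ is the product of the weights of that slab's edges at $v$.

Consider an inner level between a positive slab $P$ and a negative slab $M$. Draw its band horizontally, with slots increasing upward. The other coordinate then decreases to the right in the $P$-block and increases to the right in the $M$-block.

For slots $i<k$, exactly one rectangle in the band has the points of $x$ at heights $i$ and $k$ as its SW and NE corners. If it is not contained in a block, we associate to it an element $\rho\in\mathcal A(u)$.

* **(a)** One corner lies in each block. Then $\rho$ moves one strand between $i$ and $k$, and its other strands are horizontal.
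* **(b)** Both corners lie in the $M$-block. If $x_M$ uses every slot between $i$ and $k$, then $\rho$ is $\prod_{i<v<k}u_v$ times an idempotent. Otherwise $\rho=0$.
* **(c)** Both corners lie in the $P$-block. Then $\rho$ is the transposition of $i$ and $k$.

**Lemma 3.1.** The rectangles inside a positive block give $d$. A rectangle of type (a), (b) or (c) contributes zero if its part in the $M$-block is not empty. Otherwise it changes $x_M$ as the rectangle prescribes, multiplies by the weight of that part, and multiplies $x_P$ by $\rho$. The operation on $x_M$ and the element $\rho$ depend only on $x_M$, $i$ and $k$.

*Proof.* A rectangle inside a positive block contains exactly those strands and edges that are crossed twice after the resolution.

In case (a), the part in the $P$-block is a half-strip. It contains exactly the strands and edges that end between $i$ and $k$ and cross the moving strand. These are the ones crossed twice in the product with $\rho$.

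In case (b), the part in the $P$-block is the full strip between heights $i$ and $k$.

In case (c), emptiness in the $M$-block says that $x_P$ uses all intermediate slots. The rectangle leaves the $P$-block exactly when its two corner strands do not cross. If they do cross, the product with $\rho$ is zero. Now apply the argument for (a) to each of the two half-strips. ∎

By the same inspection, a half-strip in the $M$-block contains exactly the strands and edges with which the moving strand *gains* a crossing.

Let $\mathcal A_L$ and $\mathcal A_R$ be the algebras at levels $-1$ and $N$. They act on $x_0$ from the left and on $x_N$ from the right. By Lemma 3.1 and associativity, $C(\mathbb T)$ is a bimodule satisfying the Leibniz rule. The actions involve only the variables of slabs $0$ and $N$. For the same reason, $H_\sigma$ is a bimodule map when $\sigma$ lies in the block of any other slab. Lemma 3.1 also gives
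$$C(\mathbb T_1\mathbb T_2)=C(\mathbb T_1)\otimes_{\mathcal A}C(\mathbb T_2).\tag{1}$$

### 3.4. Gradings

Let $Z$ be either the set of $O$-edges or the set of $X$-edges. Give strands charge $+1$ and edges in $Z$ charge $-1$. Let $q_j$ be the sum of the products of charges over all crossing pairs in slab $j$. Put
$$\mu_Z(x)=\sum_j(-1)^jq_j-\#\{Z\text{-edges in negative slabs}\},$$
$$\operatorname{gr}(x)=\bigl(\mu_O(x),\ \mu_X(x)+\#\{X\text{-edges in slabs }1,\dots,N\}\bigr).$$
The $O$-variables have degree $(-2,0)$, and the $X$-variables have degree $(0,-2)$. The algebras are graded by the two crossing sums alone, and the actions are homogeneous. In the notation of [PV, §3.4], $\operatorname{gr}=(\text{Maslov},\ \text{Maslov}-2\,\text{Alexander})$.

Draw an inner band horizontally and cut it open along a vertical segment. Let $J$ be the sum of the products of charges over all SW–NE pairs in the band.

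**Lemma 3.2.** The number $J$ does not depend on the cut, and it equals the contribution of the two adjacent slabs to $\mu_Z$. The differential has degree $(-1,-1)$.

*Proof.* Ordered by height, the charges in the band are $+,-,+,\dots,+$. So the total charge above an object equals the total charge below it. This total is $0$ for a point and $1$ for a marking. Moving an object across the cut therefore does not change $J$.

Cut so that the $P$-block is on the left. The pairs inside $P$ give $q_P$. The remaining SW–NE pairs are all the pairs whose upper member lies in $M$, except the crossing pairs in $M$. They give $-\#(Z\cap M)-q_M$, as required.

For an empty rectangle $r$ from $x$ to $y$, cut outside $r$. Then $J(x)-J(y)=1-2\#(Z\cap r)$. ∎

### 3.5. Specialization

Let $C_V(\mathbb T)$ be obtained by setting every $X$-variable equal to $V$, and write $U_e$ for the $O$-variables. An $O$-edge with two inner ends contributes twice to $W(\mathbb T)$. So the potential is $\omega_L+\omega_R$, where each $\omega$ is $V$ times the sum of the $U$-variables of the corresponding boundary algebra. We regard $\omega$ as the curvature of that algebra.

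Let $CT_V(\mathbb T)$ be the span of the states with $x_0$ horizontal, over $V$ and the $U_e$ outside slab $0$. Then
$$C_V(\mathbb T)=\mathcal A_L\boxtimes CT_V(\mathbb T).$$
The differential and the right action define $\delta^1_1$ and $\delta^1_2$, and the higher operations vanish. At $V=0$ this is the rectangle description of $CT^-(\mathbb T)$ in [PV, §§4.5–4.7 and 5.2] and [PV2, §2].

If slab $N$ is an identity slab, then $C_V(\mathbb T)$ is induced in the same way from a $DD$ bimodule. Homotopy equivalences of these bimodules are exactly $DD$ homotopy equivalences.

For a tangle in a ball, or for a link, [PV] glues an extreme negative block to itself. We obtain the same module by adding two edgeless slabs on the left, or one on the right, and taking the summand in which the outermost slot is unused. These one-sided modules and closed complexes are therefore idempotent summands of our bimodules.

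### 3.6. Equivalences

A *left equivalence* is a closed bimodule map of degree zero that is a homotopy equivalence of left modules. Its homotopy inverse and the homotopies must respect the coefficient ring and the right idempotents. Left equivalences are preserved by specializing variables.

The *reduction* $\bar C$ of $C$ is obtained by setting to zero all variables and all non-horizontal generators of $\mathcal A_L$.

**Lemma 3.3.**

(a) Let $F$ be a closed bimodule map of degree zero between bimodules of the form $C(\mathbb T)\otimes K(y_1,z_1)\otimes\dots\otimes K(y_n,z_n)$, with the same potential. If $\bar F$ is a quasi-isomorphism, then $F$ is a left equivalence. If both diagrams end in an identity slab and the reduction on both sides is a quasi-isomorphism, then $F$ is a homotopy equivalence of bimodules.

(b) A closed $DA$ morphism is a homotopy equivalence if its component without algebra inputs is a homotopy equivalence of left modules.

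*Proof.* (a) Forgetting the differential, the cone of $F$ is a finitely generated projective left module. Lift a contraction of its reduction to a homogeneous left-linear map $h$. Then $Dh=1+\nu$, where $\nu$ is closed, has degree zero, and vanishes on the reduction.

A long product of variables and non-horizontal generators is zero or has high polynomial degree, and hence very negative total grading. So $\nu$ is nilpotent, and $h(1+\nu)^{-1}$ contracts the cone. In the two-sided case the cone is projective as a bimodule, and the same proof applies.

(b) A $DA$ morphism is a family of left-linear maps $C\otimes\mathcal A_R^{\otimes m}\to C'$ for $m\ge0$ [LOT2, §2.2]. In the curved case we take these maps to be multilinear over $V$ and the boundary variables, so the usual differential on morphisms squares to zero.

Regard a left-linear contraction $h$ of the cone as a $DA$ morphism. Its differential is $1+\nu$, where every component of $\nu$ has at least one algebra input. The series $\sum\nu^i$ is finite in each component, and $h\sum\nu^i$ is a contraction. ∎

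## 4. Three moves

A degree-two vertex is a *through vertex* if it has one edge on each side. It is a *cup* if both edges go to the right, and a *cap* if both go to the left. We use the following moves and their inverses.

* **(C)** Exchange two consecutive through vertices whose two left edges are disjoint and whose two right edges are disjoint.
* **(S)** Split a vertex into two consecutive vertices, each keeping one of its edges. Join both to a new vertex placed anywhere in an adjacent level.
* **(L)** Insert two identity slabs $II$ at either end, or at an even level that contains only through vertices.

In (C) and (S), the levels that change must lie strictly between $0$ and $N$.

**Proposition 4.1.** Diagrams of isotopic oriented tangles are connected by these moves.

*Proof.* Let $\times$ denote a slab with one crossing, at positions $i,i+1$. The *elementary diagrams* have two slabs. They are $\sigma_i=(I|\times)$, $\sigma_i^{-1}=(\times|I)$, and the crossingless diagrams $\mathrm{cup}_i$ and $\mathrm{cap}_i$, whose turning vertex is at the middle level. The empty word is $II$.

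We use the presentation of the tangle category [T, FY]. Two words in elementary diagrams represent isotopic tangles exactly when they are related by the following relations and their left–right reflections, taken with all orientations:

1. elementary pieces on disjoint groups of strands commute;
2. $\sigma_i\sigma_i^{-1}=1=\sigma_i^{-1}\sigma_i$, and the braid relation holds;
3. $\mathrm{cup}_i\,\mathrm{cap}_{i\pm1}=1$;
4. $\mathrm{cup}_i\,\sigma_i^{\epsilon}=\mathrm{cup}_i$ and $\mathrm{cup}_i\,\sigma_{i+1}^\epsilon\sigma_i^\epsilon=\mathrm{cup}_{i+1}$, for $\epsilon=\pm1$.

*Permutation slabs.* Suppose a permutation $\pi$ has a reduced factorization $\pi'\times$. Two moves (C) give
$$\pi|I|I\ \sim\ \pi|\times|\times\ \sim\ \pi'|I|\times .$$
The reflected statement also holds. Hence $(I|\pi)$ is equivalent to the product of the $\sigma_i$ along any reduced word for $\pi$. Likewise $(\pi|I)$ is equivalent to the corresponding product of the $\sigma_i^{-1}$. Peeling crossings off both sides converts any pair $(\pi_1|\pi_2)$ into a braid word. These uses of (C) are Reidemeister II isotopies.

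*Sliding.* An elementary piece slides past two identity slabs by moves that involve only its own strands. For a crossing, use the display above. For a cup or a cap, use the inverse of (S) twice.

*Every diagram is equivalent to a word for the same tangle.* The move (S) is an isotopy across a thin triangle in the model of §3.1. Add $II$ at both ends of the diagram.

Working from left to right, split every cap by (S). Put the new caps at the top of the next level, in their original order. Stop when all caps lie at the middle level of the final $II$. Push all cups to the left in the same way.

The diagram now consists of a stack of elementary cups, some permutation slabs, and a stack of elementary caps. Separate the stacks by (L) and sliding, and factor the permutation slabs.

*The relations.* Relation 1 follows by sliding.

For relation 2, we have
$$I|\times|\times|I\sim I|I|I|I,\qquad \times|I|I|\times\ \sim\ \times|\times|\times|\times\ \sim\ I|I|I|I .$$
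Both sides of the braid relation are equivalent to the same diagram $(I|\pi)$.

For relation 3, remove the cup and then the cap by the inverse of (S).

For relation 4, combine the crossings into one slab and append $II$. The two legs of the cup are then consecutive at every level. Repeated use of the inverse of (S) moves the cup into the appended slabs and leaves identity slabs behind. The reflected relations are proved symmetrically. ∎

## 5. The effect of the moves

**Proposition 5.1.** Let $\mathbb T'$ be obtained from $\mathbb T$ by (L), or by a move (C) or (S) that changes no level adjacent to the last slab. Then we can write $R(\mathbb T')=R(\mathbb T)[y_1,z_1,\dots,y_n,z_n]$, compatibly with the boundary algebras, and there is a left equivalence
$$C(\mathbb T')\longrightarrow C(\mathbb T)\otimes K(y_1,z_1)\otimes\dots\otimes K(y_n,z_n).$$
In each factor, one of $y_i,z_i$ is a sum of two $O$-variables and the other is a sum of two $X$-variables, all on one component of the tangle. The target of the arrow labelled by $O$-variables has degree $(0,0)$.

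If both diagrams end in an identity slab, the map is a homotopy equivalence of bimodules.

We treat (C) and (S) here, and (L) in Section 6.

### 5.1. The move (C)

Here $n=0$. Draw the band of the level as in §3.3, and let $\alpha$ be the circle between the two exchanged rows. In $\mathbb T$ the lower row has weights $a_1,a_2$ and the upper row has weights $b_1,b_2$. They lie in four different columns, in the cyclic order $a_1,a_2,b_1,b_2$.

The modules $C=C(\mathbb T)$ and $C'=C(\mathbb T')$ have the same states, the same rectangles and the same potential. Write $w(r)$ and $w'(r)$ for the two weights of a rectangle. The polynomial $\Delta=a_1a_2+b_1b_2$ is irreducible. All congruences below are modulo $\Delta$.

Define bimodule maps $g\colon C\to C'$ and $h\colon C'\to C$ by multiplying each state by a monomial.

| The point on $\alpha$ lies between | $b_2,a_1$ | $a_1,a_2$ | $a_2,b_1$ | $b_1,b_2$ |
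|---|---|---|---|---|
| $g$ | $1$ | $a_1$ | $a_1a_2$ | $b_2$ |
| $h$ | $a_1a_2$ | $a_2$ | $1$ | $b_1$ |

Then $gh\equiv hg\equiv b_1b_2$. In the fraction field of $R(\mathbb T)/(\Delta)$, moving the point to the right past $a_i$ multiplies $g$ by $a_i$, and moving it past $b_i$ divides $g$ by $b_i$.

A rectangle with no side on $\alpha$ covers both rows or neither. A rectangle with a side on $\alpha$ covers one of the two rows along that side. In both cases,
$$w'(r)\,g(x)\equiv g(y)\,w(r)\qquad\text{for every }r\colon x\to y.\tag{2}$$
The reverse congruence holds for $h$. Hence
$$\Phi=Dg/\Delta,\qquad \Psi=Dh/\Delta$$
are defined over $R(\mathbb T)$. They are closed bimodule maps.

Let $\sigma$ and $\sigma'$ be the lower and upper squares of the two rows in the column of $b_1$. Put $B=w(\sigma)H_\sigma+w(\sigma')H_{\sigma'}$ on $C$, and define $B'$ on $C'$ in the same way. Lemma 2.1 gives $DB=\Delta$ and $DB'=\Delta$. By (2), $B'g\equiv gB$.

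Apply $b_1\,\partial/\partial b_1$ to the identity $\partial'g+g\partial=\Delta\Phi$. Since $g$ does not involve $b_1$, this and (2) give
$$b_1b_2\Phi\equiv w'(\sigma)H'_\sigma\, g+g\,w(\sigma')H_{\sigma'}\equiv gB .$$
Composing with $h$ and cancelling $b_1b_2$, we get $h\Phi\equiv B$ and $\Phi h\equiv B'$. Therefore
$$D\Bigl(\frac{h\Phi+B}{\Delta}\Bigr)=\Psi\Phi+1,\qquad D\Bigl(\frac{\Phi h+B'}{\Delta}\Bigr)=\Phi\Psi+1 .$$

To check degrees, use Lemma 3.2 and cut the band just to the left of the point on $\alpha$. Exchanging the rows changes $J$ by $-1$ if the $Z$-marking among the $a_i$ comes before the $Z$-marking among the $b_i$, and by $+1$ otherwise. By the table, $g$ contains a $Z$-variable exactly in the second case. So $g$, and hence $h$, has degree $(-1,-1)$. Thus $\Phi$ and $\Psi$ have degree zero.

### 5.2. The move (S)

Let $a$ and $b$ be the weights of the two new edges. After a diagonal reflection if necessary, the new vertex gives a column as in Lemma 2.2, and $\alpha$ is the slot between the two halves of the split vertex. The elements $p$ and $q$ are the weights of the two old edges at that vertex.

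The cancellation in Lemma 2.2 respects our direct summands. The actions do not move points on $\alpha$, $\beta_1$ or $\beta_2$, so $\mathcal S$ and $\mathcal U$ are sub-bimodules. By the Leibniz rule, $\mathcal U\oplus\partial\mathcal U$ is a sub-bimodule and its contraction is a bimodule map. We obtain a homotopy equivalence of bimodules
$$C(\mathbb T')\to C(\mathbb T)\otimes K(a+q,b+p).$$

It remains to check degrees. Suppose $b\in Z$. The marking $b$ and the point $\alpha\cap\beta_2$ have opposite charges and the same position relative to every other charged object. They are in NW–SE position to each other. In a positive slab this pair contributes $0$ to $\mu_Z$. In a negative slab it contributes $+1$, which is cancelled by the new $Z$-edge. Thus $\mu_Z(x^2)=\mu_Z(x)$. In the same way, $\mu_Z(x^1)=\mu_Z(x)$ if $a\in Z$.

Since $\partial$ has degree $(-1,-1)$, the target of the $O$-arrow has $(\mu_O,\mu_X)=(\mu_O(x),\mu_X(x)-1)$. There is one new $X$-edge, so its degree is $\operatorname{gr}(x)$.

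## 6. The move (L)

Write the relevant slabs of $\mathbb T'$ as $P|M|Q$. Here $P$ is positive, and $M$ and $Q$ are the inserted identity slabs, with $n$ edges each. Let $a_v,b_v,c_v$ be the weights in $P,M,Q$ along the $v$-th edge of $M$. Put $C'=C(\mathbb T')$ and $C=C(\mathbb T)$.

### Step 1: coordinates

Set $y_v=a_v+c_v$. If $Q$ is not the last slab, give $P$ the weights $a_v$ in $\mathbb T$. If $Q$ is the last slab, give $P$ the weights $c_v$ in $\mathbb T$. In both cases the boundary actions on $C'$ are defined over $R(\mathbb T)$, and
$$W(\mathbb T')=W(\mathbb T)+\sum_v y_vz_v,\qquad z_v=b_v+b_v'.\tag{3}$$

In the first case, $b'_v$ is the weight of the edge after $c_v$. In the second case, replace the $a_v$ by the $c_v$ in the potential of $\mathbb T$ one at a time. Then $b'_v$ is the current weight of the other edge at the left end of $a_v$.

In either case $b'_v$ is a variable of the same type as $b_v$, on the same component, and it is not a weight of $M$. So the $y_v,z_v$ are polynomial coordinates over $R(\mathbb T)$.

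### Step 2: multiplication

Work modulo all the $y_v$. Define $\varepsilon\colon C'/(y)\to C[z]$ as follows. If $x_M$ is horizontal, replace $(x_P,x_M,x_Q)$ by $x_P\cdot x_Q$. Otherwise set $\varepsilon(x)=0$. This is a bimodule map.

We claim that $\varepsilon$ is closed. By Lemma 3.1, associativity and the Leibniz rule, the terms of $\varepsilon\partial x$ that do not involve $M$ sum to $\partial\varepsilon x$. A rectangle inside the $M$-block creates a crossing, so $\varepsilon$ kills its term.

The remaining terms come from the two levels adjacent to $M$. They contribute only if the new $x_M$ is horizontal, and they cancel in pairs.

* *Type (a).* Here $x_M$ has exactly one non-horizontal strand, from $s$ to $t$. We can straighten it by moving either endpoint. Neither move gains a crossing, so both half-strips in $M$ are empty and have weight $1$. Both terms give $x_P\,\rho\,x_Q$, where $\rho$ moves a strand from $t$ to $s$.
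* *Type (b).* Here $x_M$ is a transposition of $i<k$ with all intermediate slots used. The two levels give $x_Px_Q$ with coefficients $\prod_{i<v<k}a_v$ and $\prod_{i<v<k}c_v$. These are equal modulo $(y)$.
* *Type (c).* Here $x_M$ is horizontal and uses no slot in $[i,k]$. Both levels give $\bigl(\prod_{i<v<k}b_v\bigr)x_P\,\rho\,x_Q$, where $\rho$ is the transposition.

### Step 3: lifting

Put $K_i=K(y_i,z_i)$ and $F_0=\varepsilon$. Suppose that $F_{i-1}\colon C'\to C\otimes K_1\otimes\dots\otimes K_{i-1}$ is a closed bimodule map defined modulo $(y_i,\dots,y_n)$.

Extend it $y_i$-linearly to a map $f$ defined modulo $(y_{i+1},\dots,y_n)$. This is still a bimodule map, because the actions do not involve $y_i$. The map $Df$ is divisible by $y_i$, and (3) gives $D(Df/y_i)=z_if$. Hence
$$F_i=f\otimes1+(Df/y_i)\otimes\theta$$
is closed. We obtain a homogeneous closed bimodule map
$$F=F_n\colon C'\to C\otimes K_1\otimes\dots\otimes K_n .$$

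The map $\varepsilon$ raises $\mu_Z$ by the number of $Z$-edges in $M$, and $\mathbb T'$ has $n$ new $X$-edges. So $F$ has degree zero if $1\in K_v$ is given degree $(0,0)$ when $b_v$ is an $X$-variable, and degree $(-1,1)$ when $b_v$ is an $O$-variable. In the second case $\theta$ has degree $(0,0)$. These are the degrees stated in Proposition 5.1.

### Step 4: a local computation

Let $S,T\subset\{0,\dots,n\}$ satisfy $|S|+|T|=n+1$. Consider the pairs $(x_M,x_Q)$ that use the slots $S$ on the left, the slots $T$ on the right, and every middle slot once. Let $Y(S,T)$ be free on these pairs over $\mathbb F_2[c_1,\dots,c_n]$. Its differential counts the rectangles in the middle band, with all $b_v=0$.

Let $\ell_M$ be the number of crossings between strands and edges in $M$. Let $\ell_Q$ be the same count for $Q$, plus twice the polynomial degree in the $c_v$. By Lemma 3.1, the differential preserves $\ell_M+\ell_Q$.

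**Lemma 6.1.** The complex $Y(S,T)$ is acyclic unless $T=S^c$. In that case its homology is one-dimensional and is generated by the horizontal pair.

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

The complex is that of a weighted grid, namely the band together with one extra row of zero weights. Its vertical circles are those indexed by $T$ and $S$ in the cyclic list
$$t_n,\dots,t_1,t_0,s_0,s_1,\dots,s_n .$$
The bottom row of the band has weight $c_1$ between $t_1$ and $t_0$, and weight $0$ between $s_0$ and $s_1$.

Suppose both $t_0$ and $s_0$ are present. The column between them has weight $1$ everywhere except at its square $\sigma$ in the extra row. Lemma 2.1 gives $DH_\sigma=1$, so the complex is acyclic.

Suppose neither is present. Then the two markings of the bottom row lie in a single square $\sigma$, and the column of $\sigma$ contains another zero. Again $DH_\sigma=1$.

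Suppose exactly one is present. Apply Lemma 2.2, reflected in the diagonal, to the bottom row. We have $\{a,b\}=\{c_1,0\}$ and $p=q=0$. So $Y(S,T)$ is equivalent to the cone of $c_1$ on $Y'[c_1]$, where $Y'$ is the complex for the slots $1,\dots,n$. This cone is equivalent to $Y'$.

This determines the dimension of the homology. When $T=S^c$, the horizontal pair spans the summand $\ell_M+\ell_Q=0$, so it is the generator. ∎

### Step 5: the reduced map

Let $\hat C'$ be defined like the reduction $\bar C'$, but keeping the variables $c_v$. Its potential is zero. The composite $\hat\varepsilon\colon\hat C'\to\bar C'\to\bar C$ is a chain map. We claim that it is a quasi-isomorphism.

Let $\ell_P$ count the crossings between strands and edges in $P$. Filter $\hat C'$ by $\varphi=2\ell_P+\ell_M+\ell_Q$, and filter $\bar C$ by $\varphi=2\ell_P$. The lengths $\ell$ add in nonzero products. So Lemma 3.1 shows the following.

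* A rectangle in the band between $M$ and $Q$ preserves $\varphi$.
* A nonzero term involving both $P$ and $M$ has type (a). It raises $\ell_P$ and lowers $\ell_M$ by the same positive amount, so it raises $\varphi$.
* A nonzero term involving both $Q$ and the next slab raises $\varphi$. So does a nonzero term of $\bar C$ involving both $P$ and the next slab.
* All other terms do not involve $M$ or $Q$, and do not lower $\varphi$.
* The map $\hat\varepsilon$ does not lower $\varphi$. It preserves $\varphi$ only when $x_Q$ is horizontal.

The associated graded complex of $\hat C'$ is therefore
$$\bigoplus_{S,T} E(S,T)\otimes Y(S,T),$$
where $E(S,T)$ is the associated graded complex formed by the other slabs. The associated graded complex of $\bar C$ is $\bigoplus_S E(S,S^c)$. The induced map is the identity on $E(S,S^c)$ tensored with the projection onto the horizontal pair. It is a quasi-isomorphism by Lemma 6.1. Each bidegree is finite-dimensional, so the claim follows.

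Since $\hat\varepsilon$ factors through $\bar\varepsilon$, the map $H(\bar\varepsilon)$ is surjective. Now tensor $\hat\varepsilon$ with the Koszul complex of $c_1,\dots,c_n$. The source is free over these variables, and they act by zero on the target. Hence
$$\dim H(\bar C')=2^n\dim H(\bar C).\tag{4}$$

### Step 6: conclusion

For $t\in\{y_v,z_v\}$, let $\partial_t$ be the derivative of the differential with respect to $t$. Differentiating $\partial^2=W$ shows that $\partial_t$ acts on the homology of the reduction. Differentiating $DF=0$ shows that $H(\bar F)$ commutes with this action.

On the target $H(\bar C)\otimes(\mathbb F_2^2)^{\otimes n}$, these operators are $\theta\mapsto1$ and $1\mapsto\theta$ in each factor. They generate the full endomorphism algebra of $(\mathbb F_2^2)^{\otimes n}$. So the image of $H(\bar F)$ has the form $H'\otimes(\mathbb F_2^2)^{\otimes n}$.

The component of $\bar F$ at $1\otimes\dots\otimes1$ is $\bar\varepsilon$, so $H'=H(\bar C)$. By (4), $H(\bar F)$ is an isomorphism. Lemma 3.3(a) shows that $F$ is a left equivalence.

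Suppose finally that both diagrams end in an identity slab, and reduce on both sides. If $Q$ is not the last slab, Steps 5 and 6 are unchanged. If $Q$ is the last slab, then $P$ is an identity slab. We then run Steps 4 and 5 with left and right exchanged, keeping the $a_v$ in place of the $c_v$. In both cases Lemma 3.3(a) gives a homotopy equivalence of bimodules. This completes the proof of Proposition 5.1. ∎

**Remark 6.2.** If we forget the right action, apart from the idempotents, the same proof applies when $P$ is slab $0$ and $Q$ is the last slab. In that case we take $C=\mathcal A(a)$, $y_v=a_v+c_v$ and $z_v=b_v$.

## 7. Proofs of the theorems

### Proof of Theorem 1

Connect $\mathbb T$ to $\mathbb T'$ by Proposition 4.1, and append $II$ to every diagram in the sequence. Add one move (L) at each end of the sequence. Proposition 5.1 now applies to every move.

Set all $X$-variables equal to $V$. Each factor $K(y_i,z_i)$ becomes the cone of an element $o_i$, which is a sum of two $U$-variables. The $o_i$ are polynomial coordinates over the ring of the smaller diagram, and the target of each cone has degree $(0,0)$. Since
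$$\operatorname{Cone}\bigl(o\colon\mathbb F_2[o]\to\mathbb F_2[o]\bigr)\simeq\mathbb F_2,$$
these factors can be removed. So each move gives a bigraded left equivalence between the two bimodules $C_V$. It is linear over all variables of the smaller diagram.

It remains to show that the choice of a variable on a closed component does not matter. Let $e,e'$ be $O$-edges of that component that are joined by an $X$-edge $f$. None of these edges lies in slab $0$ or slab $N$. Differentiating $\partial^2=W$ with respect to $w_f$ gives a bimodule homotopy between $U_e$ and $U_{e'}$.

Hence the cones of $U+U_e$ and $U+U_{e'}$ on $C_V(\mathbb T)[U]$ are isomorphic. They project onto $C_V(\mathbb T)$, with $U$ acting as $U_e$ and as $U_{e'}$ respectively. These projections have contractible kernels, and they split $U$-linearly on the underlying bimodules. So the two choices are homotopy equivalent. For each move we may therefore choose the marked edges in the smaller diagram.

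Lemma 3.3(b) now gives the $DA$ homotopy equivalence. If $\mathbb T$ and $\mathbb T'$ end in identity slabs, then so does every diagram in the sequence, and we obtain a $DD$ homotopy equivalence. The one-sided statements follow by taking idempotent summands. Setting $V=0$ gives the statements for $CT^-$. ∎

Setting all variables to zero in Proposition 5.1 also gives a combinatorial proof of the original invariance theorem [PV, Theorem 5.3].

### Proof of Theorem 2

**Part 1** is equation (1).

**Part 2.** Set $V=0$. Let $\mathcal A$ be the boundary algebra, and let $E=\mathcal A\boxtimes CT^-(II)$. By Remark 6.2 and the removal of cones above, $E$ is homotopy equivalent to $\mathcal A$ as a left module. By left–right symmetry, the same holds as a right module.

Let $\zeta$ and $\zeta'$ be cycles of degree zero that freely generate $H(E)$ as a left and as a right $H(\mathcal A)$-module, respectively. Write
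$$[\zeta']=s[\zeta],\qquad [\zeta]=[\zeta']t,\qquad [\zeta]t=t'[\zeta].$$
Then $st'=1$ in the degree-zero part of $H(\mathcal A)$, which is finite-dimensional. So $s$ is invertible, and $[\zeta]$ is also a free generator on the right. Thus both $a\mapsto a\zeta$ and $a\mapsto\zeta a$ are one-sided homotopy equivalences $\mathcal A\to E$.

For any dg bimodule $B$, the natural bimodule map $B\to\operatorname{Hom}_{\mathcal A}(E,E\otimes_{\mathcal A}B)$ is therefore a quasi-isomorphism, as one sees by evaluating at $\zeta$. The move (L) gives a left equivalence $E\otimes_{\mathcal A}E\to E$. So we have quasi-isomorphisms of bimodules
$$E\to\operatorname{Hom}_{\mathcal A}(E,E\otimes_{\mathcal A}E)\to\operatorname{Hom}_{\mathcal A}(E,E)\leftarrow\mathcal A .$$

Since $E$ is homotopically projective as a left module, its right bar resolution is homotopically projective as a bimodule. The isomorphism $E\cong\mathcal A$ in the derived category is therefore represented by a map from this resolution to $\mathcal A$, that is, by a $DA$ morphism. Its component without algebra inputs is a quasi-isomorphism of homotopically projective left modules, hence a homotopy equivalence. Now apply Lemma 3.3(b).

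**Part 3.** By Theorem 1 we may use any diagram of $L$. Take $N=4$, with slabs $1,2,4$ edgeless and with $\mathbb G$ as the block of slab $3$. This diagram represents $L$ [PV, §§4.3–4.4].

The closed complex is that of the weighted grid obtained from $\mathbb G$ by adding one row and one column. They meet in a square of weight $0$, and their other squares have weight $1$. Apply Lemma 2.2 to the new column, with $\alpha$ just above the new row. Number the variables so that $U_1$ lies in the row just above $\alpha$. Then $a=0$, $b=p=1$ and $q=U_1V$. The result is $GC(\mathbb G)\otimes K(U_1V,0)$, which is the stated cone. ∎

## References

[AE] A. Alishahi, E. Eftekhary, *Tangle Floer homology and cobordisms between tangles*, arXiv:1610.07122.

[FY] P. Freyd, D. Yetter, *Braided compact closed categories with applications to low dimensional topology*, Adv. Math. 77 (1989).

[H] T. Homan, *A combinatorial proof of the invariance of tangle Floer homology*, Ph.D. thesis, University of Alabama, 2019.

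[K] H. Knörrer, *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. 88 (1987).

[LOT1] R. Lipshitz, P. Ozsváth, D. Thurston, *Bordered Heegaard Floer homology*, Mem. Amer. Math. Soc. 254 (2018).

[LOT2] R. Lipshitz, P. Ozsváth, D. Thurston, *Bimodules in bordered Heegaard Floer homology*, Geom. Topol. 19 (2015).

[LOT3] R. Lipshitz, P. Ozsváth, D. Thurston, *Heegaard Floer homology as morphism spaces*, Quantum Topol. 2 (2011).

[MO] C. Manolescu, P. Ozsváth, *Heegaard Floer homology and integer surgeries on links*, arXiv:1011.1317.

[MOS] C. Manolescu, P. Ozsváth, S. Sarkar, *A combinatorial description of knot Floer homology*, Ann. of Math. 169 (2009).

[MOST] C. Manolescu, P. Ozsváth, Z. Szabó, D. Thurston, *On combinatorial link Floer homology*, Geom. Topol. 11 (2007).

[OS] P. Ozsváth, Z. Szabó, *Algebras with matchings and knot Floer homology*, arXiv:1912.01657.

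[PV] I. Petkova, V. Vértesi, *Combinatorial tangle Floer homology*, Geom. Topol. 20 (2016), 3219–3332; arXiv:1410.2161.

[PV2] I. Petkova, V. Vértesi, *An introduction to tangle Floer homology*, arXiv:1604.08430.

[PW] I. Petkova, C.-M. M. Wong, *Skein relations for tangle Floer homology*, arXiv:1611.04065.

[T] V. Turaev, *Operator invariants of tangles, and R-matrices*, Math. USSR-Izv. 35 (1990).

[Ze] I. Zemke, *Quasistabilization and basepoint moving maps in link Floer homology*, Algebr. Geom. Topol. 17 (2017).

[Zi] C. Zibrowius, *Peculiar modules for 4-ended tangles*, arXiv:1712.05050.
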